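\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\def\dhash{{d^\#}}
\def\ddhash{{dd^\#}}
\def\w{\wedge}
\def\R{{\mathbb R}}
\def\F{{\mathcal F}}
\def\Pos{{\mathcal P}}
\def\sgn{\operatorname{sgn}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Valuations, Hessians and supercurrents.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Berndtsson's representation of monotone, and of
smooth, translation invariant valuations by strongly homogeneous supercurrents.
The current is given by an explicit formula, and no representation theory is used.
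\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Berndtsson}, Berndtsson applied Lagerberg's calculus of superforms,
\cite{Lagerberg}, to convex geometry. Besides proofs of classical theorems, such
as the Alexandrov-Fenchel inequalities, that paper contains a representation
theorem for valuations, which is its principal new result and the subject of this
note. If $K$ is a convex body in $\R^n$ with support function $h_K$, put
$\omega_K=\ddhash h_K$ and
$$
\F(\Omega)(K)=\int e^{\omega_K}\w\Omega .
$$
The theorem says that $\F$ is a bijection from the weakly positive, strongly
homogeneous currents of bidegree $(n-p,n-p)$ to the monotone translation invariant
valuations of degree $p$, and also from the smooth strongly homogeneous forms to
the smooth valuations (\cite{Berndtsson}, Theorems 15.10 and 15.8). We will prove
both statements, in all dimensions and degrees.

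The hard part is to find $\Omega$ when the valuation is given. Berndtsson uses the
theorem of Knoerr, \cite{Knoerr1}, and van Handel that a smooth valuation is a
finite linear combination of mixed volumes, which builds on Alesker's
irreducibility theorem, \cite{Alesker2}. He then reaches monotone valuations by
regularization and compactness. The irreducibility theorem can by now be avoided.
Hofst\"atter and Knoerr, \cite{HK}, have proved without it Alesker's result,
\cite{Alesker3}, that smooth valuations are given by differential forms, and
Knoerr, \cite{Knoerr3}, explains how to pass from there to mixed volumes. That
route uses a partition of unity for polynomial valuations to reduce the problem to
valuations on convex functions. There it relies on the Paley-Wiener-Schwartz
theorem of \cite{Knoerr2}, whose proof involves representations of
$GL(n,\mathbb C)$ and a division algorithm for entire functions.

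We replace all of this by one observation. The polarization $B(f,u,\dots)$ of a
continuous valuation is a local bilinear form in $f$ and $u$, and so is given by a
differential operator. Its order is less than four, since rapidly oscillating
perturbations of a ball tend to the ball. Its order is not three, since $B$ is
symmetric. Thus the order is at most two, and by translation invariance only the
Hessian of $u$ enters. This is proved in section \ref{polarization}. In section
\ref{current} we use it to write down $\Omega$, and we read off positivity and
smoothness from the formula. The preceding sections, \ref{positivity} and
\ref{homogeneous}, contain the definition of $\F$, the proof that $\F(\Omega)$ is
a valuation, and the uniqueness of $\Omega$.

From the theory of valuations we assume only McMullen's theorems from 1977 on
continuity and polynomiality, stated below as Theorem \ref{McMullen}, which are
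used in \cite{Berndtsson} as well. The other prerequisites are textbook facts on
distributions and support functions. No result from \cite{Berndtsson} is assumed.

We end the introduction by saying what is borrowed. The distribution associated to
$B$ is due to Goodey and Weil, \cite{GW}, and its locality to Alesker,
\cite{Alesker1}. The closest earlier result to those in section \ref{polarization}
is Theorem B of \cite{Knoerr2}, where the corresponding distribution for
valuations on convex functions is also tested on exponentials, and is expressed by
products of minors. Oscillating perturbations, and the passage from a condition on
matrices of rank one to minors, are familiar from the theory of null Lagrangians,
\cite{BCO}. Lemma \ref{span} is a version of the classical argument that a
curvature tensor is determined by its sectional curvatures (see \cite{Thorpe},
\cite{Kulkarni}). Proposition \ref{BT} follows Bedford and Taylor, \cite{BT}, as
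adapted in \cite{Lagerberg} and \cite{Berndtsson}. The statements in section
\ref{homogeneous} are essentially Berndtsson's, as is the case $p=1$ of formula
(\ref{defOmega}). Monotonicity was related to positivity of the first variation by
Bernig and Fu, \cite{BF}, and currents were attached to continuous valuations, by
way of the smooth theory, by Alesker and Faifman, \cite{AF}. What we believe to be
new is the proof of Theorem \ref{ordertwo} and the direct construction of $\Omega$
that it leads to.

\section{Notation for superforms and a few formulas.}

A (super)form on $\R^n$ is a differential form $\sum\eta_{IJ}(x)dx_I\w d\xi_J$ on
$\R^n_x\times\R^n_\xi$ with coefficients that depend on $x$ only. Its bidegree is
$(|I|,|J|)$. A current is a form with distribution coefficients, and we say that
it has {\it dimension} $q$ if its bidegree is $(n-q,n-q)$. With
$dV=dx_1\w d\xi_1\w\dots\w dx_n\w d\xi_n$, the integral $\int fdV$ means the
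integral of $f$ over $\R^n$. If $a=\sum a_idx_i$ we put $a^\#=\sum a_id\xi_i$.
Throughout, $r=|x|$, $S$ is the unit sphere and $F_t(x,\xi)=(tx,\xi)$.

We will use four antiderivations: $d=\sum dx_i\w\partial/\partial x_i$,
$\dhash=\sum d\xi_i\w\partial/\partial x_i$, and the contractions $\delta$ and
$\delta^\#$ with the fields $E=\sum x_i\partial/\partial x_i$ and
$\sum x_i\partial/\partial\xi_i$. From them we form
$$
T=d\delta^\#+\delta^\#d,\qquad D=\delta^\#\delta .
$$
$T$ is the derivation that kills functions and all $dx_i$, and sends $d\xi_i$ to
$dx_i$. It commutes with $d$ and $\delta^\#$, and also with $D$, since
$\delta T-T\delta=\delta^\#$. In an integral of a current against a test form,
each of $d,\dhash,\delta,\delta^\#$ and $T$ can be moved from one factor to the
other, up to a sign.

Let $J$ be the algebra automorphism with $Jd\xi_i=dx_i$ and $Jdx_i=-d\xi_i$, so
that $J(a\w b^\#)=b\w a^\#$. A current is {\it symmetric} if it is fixed by $J$.
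Up to sign, conjugation by $J$ interchanges $d$ with $\dhash$ and $\delta$ with
$\delta^\#$.

We call $X$ {\it tangential} if $\delta X=\delta^\#X=0$. In that case
$D(\eta\w X)=D\eta\w X$. By Euler's formula,
$\ddhash u=\sum u_{ij}dx_i\w d\xi_j$ is tangential when $u$ is 1-homogeneous, and
it is then also invariant under $F_t^*$. For $(1,0)$-forms we have
\be\label{Dformulas}
D(a\w b^\#)=\delta a\,\delta b,\qquad
D(a\w b^\#\w c\w e^\#)=\delta(a\w c)\w(\delta(b\w e))^\#,
\ee
and if $X$ has bidegree $(n,n)$, then outside the origin
\be\label{top}
X=r^{-2}dr\w\dhash r\w DX .
\ee

The letter $Q$ always denotes a form $\sum q_{ij}dx_i\w d\xi_j$ with a constant
symmetric matrix. Note that $TQ=0$. We write $Q>0$ if the matrix is positive
definite. Then $h=(\sum q_{ij}x_ix_j)^{1/2}$ is the support function of an
ellipsoid, and with $\omega=\ddhash h$ we have
$Q=\ddhash h^2/2=h\omega+dh\w\dhash h$. Hence, outside the origin,
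\be\label{ellipsoid}
Q^m=h^m\omega^m+mh^{m-1}dh\w\dhash h\w\omega^{m-1},\qquad
D(Q^m)=mh^{m+1}\omega^{m-1}.
\ee

Convex bodies are nonempty compact convex sets. A valuation is a real function
$\theta$ of convex bodies with
$\theta(K\cup L)+\theta(K\cap L)=\theta(K)+\theta(L)$ whenever $K\cup L$ is
convex. It has degree $p$ if $\theta(tK)=t^p\theta(K)$ for $t>0$, and it is
monotone if it is increasing under inclusion. As in \cite{Berndtsson}, it is
called smooth if it is continuous and $G\to\theta(GK)$ is smooth on $GL(n,\R)$ for
each $K$. We fix $p$ with $1\leq p\leq n$, and put
$$
k=p-1.
$$
(In degree zero the valuations in question are constants, represented by point
masses at the origin, and there is nothing to prove.) Functions on $S$ are
identified with their 1-homogeneous extensions, and a homogeneous function or form
is called smooth if it is smooth outside the origin. Recall that every support
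function is a locally uniform limit of smooth ones.

\section{Positivity and wedge products.}\label{positivity}

The next lemma lets us test currents on powers of $Q$ only.

\begin{lma}\label{span}
Let $m\geq0$. The constant forms of bidegree $(q,q+m)$ are spanned by the forms
$Q^q\w d\xi_I$, with $Q>0$ and $|I|=m$, together with the forms in the image of
$T$.
\end{lma}
\begin{proof}
Let $W$ be the span. We show by induction on $j\leq q$ that $W$ contains
$$
[a_1,\dots,a_j;b_1,\dots,b_{j+m}]:=
a_1\w\dots\w a_j\w b_1^\#\w\dots\w b_{j+m}^\#\w Q^{q-j}
$$
for all constant $(1,0)$-forms $a_i,b_i$ and all $Q$. The case $j=q$ is the lemma.
When $j=0$ the claim holds for $Q>0$, hence for all $Q$ since the bracket is a
polynomial in $Q$.

Assume the claim for $j-1$, and differentiate it with respect to $Q$ in the
direction $a_j\w b_1^\#+b_1\w a_j^\#$. We find that, modulo $W$, the bracket
changes sign when $a_j$ and $b_1$ are interchanged. So it is alternating in all
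its arguments modulo $W$, and
\begin{multline*}
T(a_1\w\dots\w a_{j-1}\w b_0^\#\w\dots\w b_{j+m}^\#\w Q^{q-j})\\
=\sum_i(-1)^i[a_1,\dots,a_{j-1},b_i;b_0,\dots,\widehat{b_i},\dots,b_{j+m}]\\
\equiv(j+m+1)[a_1,\dots,a_{j-1},b_0;b_1,\dots,b_{j+m}].
\end{multline*}
The left hand side lies in $W$, which gives the claim for $j$.
\end{proof}

\begin{cor}\label{strong}
Let $\Omega$ be a current of dimension $q$ with $T\Omega=0$. Then each coefficient
of $\Omega$ is a finite linear combination, independent of $\Omega$, of
distributions $\Omega\w Q^q/dV$ with $Q>0$. Moreover, $\Omega$ takes its values in
the span of the forms $Q^{n-q}$, $Q>0$. In particular it is symmetric.
\end{cor}
\begin{proof}
The first part follows from the lemma, since
$\Omega\w T\eta=-T\Omega\w\eta=0$ for $\eta$ of bidegree $(q-1,q+1)$. The
Euclidean adjoint $T^*$ is the derivation that sends $dx_i$ to $d\xi_i$ and kills
$d\xi_i$. The derivation $TT^*-T^*T$ is $1$ on $dx_i$ and $-1$ on $d\xi_i$, so it
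vanishes in bidegree $(n-q,n-q)$. In that bidegree we therefore have
$\ker T=\ker T^*=(\operatorname{im}T)^\perp$. The forms $Q^{n-q}$ lie in this
space and span modulo $\operatorname{im}T$, so they span it.
\end{proof}

A symmetric current $\Omega$ of dimension $q$ is {\it weakly positive} if
$\int\Omega\w\eta\geq0$ for every test form $\eta$ which at each point is a
nonnegative combination of {\it elementary forms}
$a_1\w a_1^\#\w\dots\w a_q\w a_q^\#$. If $Q>0$, then $Q^q$ is a sum of elementary
forms, and each elementary form is a limit of forms $Q^q/q!$. Regularizing
$\Omega$ by convolution, we see that weak positivity amounts to
\be\label{weakpos}
\Omega\w Q^q\geq0\quad\text{for all }Q>0.
\ee

Let $\Pos_q$ be the cone of weakly positive currents of dimension $q$ on $\R^n$
with $d\Omega=T\Omega=0$. (By the corollary, $T\Omega=0$ means that $\Omega$ is
`strong' in the language of \cite{Berndtsson}.) The distributions in
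(\ref{weakpos}) are positive measures. Hence Corollary \ref{strong} shows that
currents in $\Pos_q$ have measure coefficients, and that a sequence in $\Pos_q$
which converges as distributions also converges weak* as measures. For $u$ convex
on $\R^n$ we may thus define
$$
\ddhash u\w\Omega:=\ddhash(u\Omega).
$$

\begin{prop}\label{BT}
If $\Omega\in\Pos_q$ and $u_1,\dots,u_m$ are convex, $m\leq q$, then the product
$\ddhash u_1\w\dots\w\ddhash u_m\w\Omega$ lies in $\Pos_{q-m}$. It is the ordinary
product where the $u_i$ are smooth, and it is symmetric in the $u_i$. It is
continuous under simultaneous locally uniform convergence of the $u_i$ and weak*
convergence of $\Omega$.
\end{prop}
\begin{proof}
Let $m=1$. Continuity holds since it holds for $u\Omega$. Where $u$ is smooth we
get the ordinary product, because $d\Omega=0$ and, by symmetry, $\dhash\Omega=0$.
For smooth convex $u$ this product clearly lies in $\Pos_{q-1}$, and the general
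case follows by approximation. Now iterate. Symmetry follows by approximation too.
\end{proof}

The product extends by linearity to differences of convex functions and
differences of currents in $\Pos_q$. By continuity it is the same product as in
\cite{Berndtsson}. If $X\in\Pos_1$, and $u$ and $\chi$ are differences of convex
functions with $\chi$ compactly supported, then
\be\label{parts}
\int\chi\,\ddhash u\w X=\int u\,\ddhash\chi\w X .
\ee
Indeed, for smooth $\chi$ this is the definition, and in general we regularize
$\chi$ by convolution.

\section{From currents to valuations.}\label{homogeneous}

\begin{df}
A current $\Omega$ of dimension $p$ on $\R^n$, with measure coefficients, is
{\it strongly homogeneous} if $d\Omega=\delta^\#\Omega=0$.
\end{df}

Such a current satisfies $T\Omega=0$. It is therefore symmetric, hence tangential,
and by Cartan's formula $F_t^*\Omega=\Omega$. Its mass in the ball of radius
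$\epsilon$ around the origin is thus $C\epsilon^p$, so there is no mass at the
origin.

\begin{remark}
In \cite{Berndtsson} the equations are imposed on $\R^n\setminus\{0\}$ and the
current is extended trivially. For $p\geq2$ this is equivalent, since cutting off
at radius $\epsilon$ gives an error $O(\epsilon^{p-1})$ in $d\Omega$. For $p=1$,
closedness at the origin is an additional condition. It is implicit in the
definition of $\F$ in \cite{Berndtsson}, where the wedge product is defined for
closed currents.
\end{remark}

In the rest of the paper $\sigma$ denotes any form
$$
\sigma=\rho(r)dr\w\dhash r,\qquad 0\leq\rho\in C_c^\infty(0,\infty),\quad
\int_0^\infty t\rho(t)dt=1 .
$$

\begin{prop}\label{pairing}
Let $\Omega$ be weakly positive and strongly homogeneous of dimension $p$, and let
$u_0,\dots,u_k$ be support functions. Then
$\ddhash u_0\w\dots\w\ddhash u_k\w\Omega$ is a point mass at the origin, and
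\be\label{pairingformula}
\int\ddhash u_0\w\dots\w\ddhash u_k\w\Omega=
\int u_0\,\sigma\w\ddhash u_1\w\dots\w\ddhash u_k\w\Omega .
\ee
\end{prop}
\begin{proof}
If the $u_i$ are smooth, the product is tangential outside the origin, so it
vanishes there by (\ref{top}). By continuity the same holds for all support
functions. Next let $X=\ddhash u_1\w\dots\w\ddhash u_k\w\Omega$ and
$$
\psi(r)=\int_0^r(r-t)\rho(t)dt,\qquad \chi=\psi(r)-cr+1,\qquad
c=\int_0^\infty\rho(t)dt .
$$
Then $\chi$ is a difference of convex functions, it has compact support, and
$\chi(0)=1$. By (\ref{parts}), the left hand side of (\ref{pairingformula}) equals
$\int u_0\ddhash\chi\w X$. But
$$
\ddhash\chi\w X=\sigma\w X+(\psi'(r)-c)\,\ddhash r\w X,
$$
and the last term is a point mass at the origin, where $u_0$ vanishes.
\end{proof}

For $\Omega$ as in the proposition, or a difference of two such currents, we can
now put
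$$
\F(\Omega)(K)=\int e^{\omega_K}\w\Omega=\int\omega_K^p\w\Omega/p!.
$$

\begin{prop}\label{isvaluation}
If $\Omega$ is weakly positive and strongly homogeneous of dimension $p$, then
$\F(\Omega)$ is a continuous, monotone and translation invariant valuation of
degree $p$.
\end{prop}
\begin{proof}
Continuity follows from Propositions \ref{BT} and \ref{pairing}, and translation
invariance and homogeneity are clear. If $K\subseteq L$, (\ref{pairingformula})
gives
$$
\int(\omega_L^p-\omega_K^p)\w\Omega=
\sum_{i=0}^k\int(h_L-h_K)\,\sigma\w\omega_K^i\w\omega_L^{k-i}\w\Omega\geq0 .
$$
Suppose instead that $K\cup L$ is convex. Then $h_{K\cup L}=\max(h_K,h_L)$, and
$h:=h_{K\cap L}=\min(h_K,h_L)$, since any segment from $K$ to $L$ meets $K\cap L$.
Thus $h_K=h+f$, $h_L=h+g$ and $h_{K\cup L}=h+f+g$, where $fg=0$. When we expand
$$
\omega_{K\cup L}^p+\omega_{K\cap L}^p-\omega_K^p-\omega_L^p,
$$
only terms that contain both $\ddhash f$ and $\ddhash g$ remain. By
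(\ref{pairingformula}), each of them contributes an integral
$\int f\sigma\w\ddhash g\w\dots\w\Omega$. This is zero, since $g$, and with it the
measure $\sigma\w\ddhash g\w\dots\w\Omega$, vanishes on the open set where
$f\neq0$.
\end{proof}

The remaining two results of this section come from a single formula. If $\Omega$
is strongly homogeneous and $Q$, $h$, $\omega$ are as in (\ref{ellipsoid}), then
(\ref{top}) gives
\be\label{polar}
Q^p\w\Omega=p\,h^{p+1}r^{-2}\,dr\w\dhash r\w\omega^k\w\Omega
\quad\text{on }\R^n\setminus\{0\}.
\ee

\begin{prop}\label{unique}
If $\Omega$ is a difference of weakly positive, strongly homogeneous currents of
dimension $p$, and $\F(\Omega)=0$, then $\Omega=0$.
\end{prop}
\begin{proof}
By polarization and (\ref{pairingformula}),
$\int f\rho(r)\,dr\w\dhash r\w\omega^k\w\Omega=0$ for every support function $f$.
By linearity this holds for all smooth 1-homogeneous $f$ and all
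$\rho\in C_c^\infty(0,\infty)$. The products $f\rho(r)$ span a dense subspace of
$C_c(\R^n\setminus\{0\})$, so (\ref{polar}) vanishes for all $Q>0$. Since $\Omega$
has no mass at the origin, Corollary \ref{strong} gives $\Omega=0$.
\end{proof}

\begin{prop}\label{issmooth}
A smooth strongly homogeneous form $\Omega$ is a difference of weakly positive,
strongly homogeneous currents, and the valuation $\F(\Omega)$ is smooth.
\end{prop}
\begin{proof}
The current $\Omega_0=(\ddhash r)^{n-p}$ lies in $\Pos_p$. It is strongly
homogeneous, since $\delta^\#\Omega_0$ vanishes outside the origin and its
coefficients are sums of measures multiplied by the $x_i$. At a point of $S$,
choose an orthonormal basis $e_1,\dots,e_{n-1}$ of the tangential $(1,0)$-forms
which diagonalizes $\omega$. Then $\ddhash r=\sum e_i\w e_i^\#$, and $\omega^k$ is
a nonnegative combination of products $Y$ of $k$ different forms $e_i\w e_i^\#$.
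We have $dr\w\dhash r\w Y\w\Omega_0=(n-p)!\,dV$, whereas
$dr\w\dhash r\w Y\w\Omega$ is bounded independently of the point and the basis. By
(\ref{polar}) and homogeneity, $\Omega+C\Omega_0$ is weakly positive for large
$C$.

Let $A$ be the transpose of $G\in GL(n,\R)$, acting on both $x$ and $\xi$. Then
$h_{GK}=A^*h_K$, and (\ref{pairingformula}) and a change of variables give
$$
p!\,\F(\Omega)(GK)=|\det A|\int h_K\,\omega_K^k\w(A^{-1})^*(\sigma\w\Omega),
$$
first for smooth $h_K$ and then in general by continuity. Since $\sigma\w\Omega$
is a test form, this is smooth in $G$.
\end{proof}

\section{The polarization of a valuation.}\label{polarization}

We now start from a valuation. The following is the classical result that we take
for granted (\cite{McMullen}; see also \cite{Schneider}, Section 6.3).

\begin{thm}\label{McMullen}{\rm(McMullen)}
A monotone translation invariant valuation is continuous. If $\theta$ is a
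continuous translation invariant valuation of degree $p$, then
$\theta(t_1K_1+\dots+t_pK_p)$ is a homogeneous polynomial of degree $p$ in
$t_i\geq0$. The coefficient of $t_1\cdots t_p$ is a symmetric and continuous
function of $K_1,\dots,K_p$, which is Minkowski linear in each of them.
\end{thm}

Fix a continuous translation invariant valuation $\theta$ of degree $p$, and call
this coefficient $B(h_{K_1},\dots,h_{K_p})$. Thus
$B(h_K,\dots,h_K)=p!\,\theta(K)$. If $f\in C^2(S)$, then $f+Cr$ is a support
function as soon as $C\geq C_n\|f\|_{C^2}$. Hence $B$ extends to a bounded
symmetric $p$-linear form on $C^2(S)$, and we extend it further to complex valued
functions. By translation invariance, $B$ vanishes if one argument is linear.
Moreover, with the other arguments fixed,
\be\label{weakcont}
B(f_j,g_j,\dots)\to0\quad
\text{if $f_j,g_j$ are bounded in $C^2$ and tend to $0$ uniformly.}
\ee
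To see this, take $f_j$ and $g_j$ real and write $f_j=(f_j+Cr)-Cr$, and similarly
for $g_j$. Then $f_j+Cr$ and $g_j+Cr$ are support functions of bodies that tend to
the ball of radius $C$.

The valuation property gives that $B$ is local (cf. \cite{Alesker1}).

\begin{lma}\label{local}
Let $p\geq2$. If $f,g\in C^\infty(S)$ have disjoint supports, then
$B(f,g,\dots)=0$.
\end{lma}
\begin{proof}
Writing $f$ and $g$ as differences of functions with slightly larger supports, we
may assume that $f,g\geq0$. Let $h$ be close to $r$ in $C^2(S)$. For small $s,t>0$
the functions $h$, $h+sf$, $h+tg$ and $h+sf+tg$ are support functions of bodies
$M$, $K$, $L$ and $N$. Clearly $K\cap L=M$ and $K\cup L\subseteq N$. If $y\in N$,
the convex set $\{x\in\R^n;\,x\cdot y>h(x)\}$ is covered by the disjoint open sets
$\{f>0\}$ and $\{g>0\}$. It is then contained in one of them, which gives $y\in K$
or $y\in L$. So $K\cup L=N$, and
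$$
\theta(N)+\theta(M)-\theta(K)-\theta(L)=0 .
$$
Taking the coefficient of $st$ we get $B(f,g,h,\dots,h)=0$. Since $h$ ranges over
an open set, the lemma follows by polarization.
\end{proof}

The next theorem is the heart of the proof. If $u\in C^\infty(S)$, we write $u_i$
and $u''=(u_{ij})$ for the first derivatives and the Hessian of the 1-homogeneous
extension of $u$, restricted to $S$. Products inside $B$ are products of functions
on $S$.

\begin{thm}\label{ordertwo}
Let $p\geq2$. For smooth arguments,
$$
B(f,u,\dots)=\sum_{i,j}B(fu_{ij},\,x_ix_j/2,\dots).
$$
\end{thm}
\begin{proof}
Fix the last $p-2$ arguments. By the Schwartz kernel theorem there is a
distribution $U$ on $S\times S$ with $U(f(x)g(y))=B(f,g,\dots)$. It is invariant
under interchange of $x$ and $y$, and by Lemma \ref{local} it is supported on the
diagonal. Let $N\geq4$ be a bound for its order. Then $U$ annihilates all smooth
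functions that are $O(|x-y|^{N+1})$ (\cite{Hormander}, Theorem 2.3.3). We claim
that in fact
\be\label{claim}
U(\Phi)=0\quad\text{if $\Phi$ is smooth and }\Phi=O(|x-y|^3).
\ee

For $v\in\R^n$ and $\lambda\in\R$ we have
$$
B(fe^{-i\lambda v\cdot x},e^{i\lambda v\cdot x},\dots)=
\sum_{m=0}^N\frac{(i\lambda)^m}{m!}\,U\big(f(x)(v\cdot(y-x))^m\big).
$$
After division by $\lambda^2$, the two arguments on the left stay bounded in $C^2$
and tend to zero uniformly as $\lambda\to\infty$. By (\ref{weakcont}), the
polynomial on the right is $o(\lambda^4)$. Since $v$ is arbitrary, it follows that
$U(f(x)(y-x)^\alpha)=0$ for all multiindices with $|\alpha|\geq4$.

If $\Phi=O(|x-y|^m)$, Taylor expansion of $y\to\Phi(x,y/|y|)$ at $y=x$ gives
$$
\Phi(x,y)=\sum_{m\leq|\alpha|\leq N}f_\alpha(x)(y-x)^\alpha+O(|x-y|^{N+1})
$$
with $f_\alpha$ smooth. Hence $U(\Phi)=0$ if $m=4$. If $m=3$, the cubic terms
contribute
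$$
\sum_{|\alpha|=3}(f_\alpha(x)-f_\alpha(y))(y-x)^\alpha=O(|x-y|^4)
$$
to $\Phi(x,y)+\Phi(y,x)$. So $2U(\Phi)=U(\Phi(x,y)+\Phi(y,x))=0$, which proves
(\ref{claim}).

Finally, since $\sum u_ix_i=u$ and $\sum_ju_{ij}x_j=0$, Taylor's formula for $u$
at $x$ reads
$$
u(y)=\sum u_i(x)y_i+\sum u_{ij}(x)y_iy_j/2+O(|x-y|^3).
$$
Multiply by $f(x)$ and apply $U$. The first sum gives zero since $y_i$ is linear,
and the remainder gives zero by (\ref{claim}).
\end{proof}

We next show that the Hessians enter only through their wedge product. By a form
{\it along} $S$ we mean a form in all the $dx_i$ and $d\xi_i$ with coefficients in
$C^\infty(S)$. Introduce the distributions on $S$
\be\label{nu}
\nu_{i_1j_1\dots i_kj_k}=B(\,\cdot\,,x_{i_1}x_{j_1}/2,\dots,x_{i_k}x_{j_k}/2).
\ee
If $A_1,\dots,A_k$ are symmetric matrices with entries in $C^\infty(S)$, put
$$
R(A_1,\dots,A_k)=\sum A_1^{i_1j_1}\cdots A_k^{i_kj_k}\,\nu_{i_1j_1\dots i_kj_k}.
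$$
This is a distribution on $S$ which is symmetric and $C^\infty(S)$-multilinear in
the $A_i$. Applying Theorem \ref{ordertwo} to each of $u_1,\dots,u_k$ in turn, we
get
\be\label{BisR}
B(f,u_1,\dots,u_k)=\langle R(u_1'',\dots,u_k''),f\rangle .
\ee
For $(1,0)$-forms $a$ and $b$ along $S$, let $ab$ be the symmetric matrix
$(a\otimes b+b\otimes a)/2$. We define
\be\label{defLambda}
\Lambda(f\,a_1\w b_1^\#\w\dots\w a_k\w b_k^\#)=\frac{2^k}{(k+1)!}
\sum_\pi\sgn\pi\,\langle R(a_1b_{\pi(1)},\dots,a_kb_{\pi(k)}),f\rangle,
\ee
with the sum over all permutations of $1,\dots,k$. The right hand side is
alternating in the $a_i$ and in the $b_i$, and functions can be moved freely
between the arguments. Hence $\Lambda$ is a well defined continuous linear
functional on the $(k,k)$-forms along $S$. When $k=0$ it is just $B$.

\begin{prop}\label{Lambda}
We have $\Lambda\circ J=\Lambda$, $\Lambda\circ T=0$ and, for smooth arguments,
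\be\label{BisLambda}
\Lambda(f\,\ddhash u_1\w\dots\w\ddhash u_k)=B(f,u_1,\dots,u_k).
\ee
\end{prop}
\begin{proof}
The first statement follows on replacing $\pi$ by $\pi^{-1}$. Next,
$\Lambda T(f\,a_1\w\dots\w a_{k-1}\w b_0^\#\w\dots\w b_k^\#)$ is a multiple of the
alternation of $\langle R(a_1b_1,\dots,a_{k-1}b_{k-1},b_0b_k),f\rangle$ over
$b_0,\dots,b_k$. This is zero since $b_0b_k=b_kb_0$.

If $k\leq1$, (\ref{BisLambda}) is the same as (\ref{BisR}), so let $k\geq2$. In
the rest of the proof $a,b,c,a_i$ denote differentials of smooth functions that
are homogeneous of order zero. If $a=d\phi$, then
$H_\lambda:=e^{-\lambda\phi}(e^{\lambda\phi})''$ is a polynomial of degree at most
two in $\lambda$, in which the coefficient of $\lambda^2$ is $a^2$. Apply
(\ref{BisR}) to both sides of
$B(f,e^{\lambda\phi},e^{-\lambda\phi},\dots)=
B(e^{\lambda\phi},f,e^{-\lambda\phi},\dots)$. This gives
$$
\langle R(H_\lambda,H_{-\lambda},\dots),f\rangle=
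\langle R(f'',H_{-\lambda},\dots),1\rangle .
$$
Comparing coefficients of $\lambda^4$ we find that $R(a^2,a^2,\dots)=0$. Here the
dots stand for Hessians. They may as well stand for products $bc$, since any
square $a^2=(H_1+H_{-1})/2-H_0$ is a $C^\infty(S)$-combination of Hessians.
Polarizing in $a$ we obtain
\be\label{exchange}
R(ac,cb,\dots)=-\tfrac12R(ab,c^2,\dots).
\ee

Now consider $\sum_\pi\sgn\pi\,R(a_1a_{\pi(1)},\dots,a_ka_{\pi(k)})$. If
$\pi(k)\neq k$, let $\pi'$ be the permutation that fixes $k$ and is obtained by
removing $k$ from its cycle in $\pi$. Then $\sgn\pi'=-\sgn\pi$, so by
(\ref{exchange}) the term of $\pi$ is half the term of $\pi'$. Each $\pi'$ arises
from $k-1$ such $\pi$. The sum is therefore $(k+1)/2$ times the sum over the
permutations that fix $k$. Repeating the argument, we see that it equals
$2^{-k}(k+1)!\,R(a_1^2,\dots,a_k^2)$. Thus
$$
\Lambda(f\,a_1\w a_1^\#\w\dots\w a_k\w a_k^\#)=
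\langle R(a_1^2,\dots,a_k^2),f\rangle .
$$
On $S$ we have $u''=\sum u_{ij}\,d(x_i/r)\,d(x_j/r)$, so every Hessian is a
$C^\infty(S)$-combination of squares $a^2$, and $\ddhash u$ is the same
combination of the forms $a\w a^\#$. Hence (\ref{BisLambda}) follows from
(\ref{BisR}).
\end{proof}

\section{From valuations to currents.}\label{current}

We keep $\theta$, $B$ and $\Lambda$ from the previous section, and pass from the
sphere to $\R^n$ by integrating along rays. For a test form $\eta$ of bidegree
$(p,p)$ on $\R^n$, put
\be\label{defOmega}
\int\Omega\w\eta:=\Lambda(\tilde\eta),\qquad
\tilde\eta=\int_0^\infty F_t^*(D\eta)\frac{dt}{t^2}
=D\int_0^\infty\eta(tx)\,t^kdt .
\ee
Here $\eta(tx)$ means that the coefficients are evaluated at $tx$. The last
expression shows that $\tilde\eta$ is smooth outside the origin and depends
continuously on $\eta$. So $\Omega$ is a current of dimension $p$ on all of
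$\R^n$.

\begin{prop}\label{Omega}
The current $\Omega$ satisfies $d\Omega=\delta^\#\Omega=0$. If $h_K$ is smooth,
then
\be\label{represents}
\int h_K\,\sigma\w\omega_K^k\w\Omega=p!\,\theta(K).
\ee
If $\chi$ is a test function and $Q$, $h$ are as in (\ref{ellipsoid}), then
\be\label{variation}
\int\chi\,Q^p\w\Omega=B(f,h,\dots,h),\quad\text{where}\quad
f=p\,h^{p+1}\int_0^\infty\chi(tx)\,t^kdt .
\ee
\end{prop}
\begin{proof}
For $\eta=h_K\sigma\w\omega_K^k$ we have $D\eta=r^2\rho(r)h_K\omega_K^k$, so
$\tilde\eta=h_K\omega_K^k$. For $\eta=\chi Q^p$, (\ref{ellipsoid}) gives
$\tilde\eta=f\omega^k$. Thus (\ref{represents}) and (\ref{variation}) follow from
(\ref{BisLambda}). We have $\delta^\#\Omega=0$ since $D\delta^\#=0$, and
$T\Omega=0$ since $DT=TD$ and $\Lambda\circ T=0$.

It remains to show that $\int\Omega\w d\tau=0$ for test forms $\tau$ of bidegree
$(k,k+1)$. This is clear if $\tau$ lies in the image of $T$, because $dT=Td$. By
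Lemma \ref{span} we may therefore take $\tau=\chi\,\dhash\ell\w Q^k$, with $\ell$
linear and $Q>0$. Let $\eta=d\tau$. If $k=0$, then $D\eta=(E\chi)\ell$ and
$\tilde\eta=-\chi(0)\ell$, which is annihilated by $\Lambda=B$.

If $k\geq1$, put $\gamma=h^k\chi$ and $b=h\,d\ell-\ell\,dh$. By (\ref{ellipsoid})
and (\ref{Dformulas}),
\begin{align*}
D\eta&=h^k(E\chi)\,\ell\,\omega^k
 +kh^{k-1}\big(h\,d\chi-(E\chi)dh\big)\w b^\#\w\omega^{k-1}\\
&=(E\gamma-k\gamma)\,\ell\,\omega^k
 +k\big(d\gamma-(E\gamma)dh/h\big)\w b^\#\w\omega^{k-1}.
\end{align*}
Under $F_t^*$, $\ell$ and $b^\#$ are multiplied by $t$, while $\omega$ and $dh/h$
are unchanged. The integration in (\ref{defOmega}) therefore replaces $E\gamma$ by
$-\gamma(0)=0$, and $\gamma$ by the function $\phi=\int_0^\infty\gamma(tx)dt/t$,
which is homogeneous of order zero. So
$$
\tilde\eta=k\,(d\phi\w b^\#-\phi\ell\,\omega)\w\omega^{k-1}.
$$
By the Leibniz rule,
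$$
d\phi\w b^\#+b\w\dhash\phi=
h\,\ddhash(\phi\ell)-\ell\,\ddhash(\phi h)+\phi\ell\,\omega .
$$
Proposition \ref{Lambda} now gives
$$
2\Lambda(\tilde\eta)=\Lambda(\tilde\eta+J\tilde\eta)=
k\big(B(h,\phi\ell,\dots)-B(\phi\ell,h,\dots)-B(\ell,\phi h,\dots)\big),
$$
where the dots stand for $k-1$ copies of $h$. The first two terms cancel since $B$
is symmetric, and the third vanishes since $\ell$ is linear.
\end{proof}

We are now ready for the two parts of Berndtsson's theorem.

\begin{thm}\label{monotone}
The map $\F$ is a bijection from the weakly positive, strongly homogeneous
currents of bidegree $(n-p,n-p)$ to the monotone translation invariant valuations
of degree $p$.
\end{thm}
\begin{proof}
By Propositions \ref{isvaluation} and \ref{unique}, only surjectivity remains. Let
$\theta$ be monotone. It is then continuous, and we define $\Omega$ by
(\ref{defOmega}). If $\chi\geq0$, the function $f$ in (\ref{variation}) is smooth,
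1-homogeneous and nonnegative. For small $s\geq0$, $h+sf$ is then the support
function of a body $K_s$ that contains the ellipsoid $K_0$. Hence
$$
\int\chi\,Q^p\w\Omega=k!\,\frac{d}{ds}\Big|_{s=0}\theta(K_s)\geq0 .
$$
By Corollary \ref{strong} and (\ref{weakpos}), $\Omega$ has measure coefficients
and is weakly positive, and by Proposition \ref{Omega} it is strongly homogeneous.
Formulas (\ref{pairingformula}) and (\ref{represents}) show that
$\F(\Omega)(K)=\theta(K)$ when $h_K$ is smooth, and by continuity this holds for
all $K$.
\end{proof}

\begin{thm}\label{smooth}
The map $\F$ is a bijection from the smooth strongly homogeneous forms of bidegree
$(n-p,n-p)$ to the smooth translation invariant valuations of degree $p$.
\end{thm}
\begin{proof}
By Propositions \ref{unique} and \ref{issmooth}, again only surjectivity remains.
Let $\theta$ be smooth, and let $\nu$ be one of the distributions (\ref{nu}). We
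claim that $\nu$ is a smooth function.

For fixed $f_0,\dots,f_k\in C^2(S)$, the function
$G\to B(f_0\circ G,\dots,f_k\circ G)$ is a linear combination of functions
$G\to\theta(G^{-1}K)$, so it is smooth on $SO(n)$. Each $x_ix_j$ is a linear
combination of the functions $(x_lx_m)\circ G$, with coefficients that are
polynomials in $G$. It follows that $G\to\nu(f\circ G)$ is smooth for every
$f\in C^2(S)$. The map that sends $f$ to this function is bounded from $C^2(S)$ to
$C(SO(n))$. By the closed graph theorem it is also bounded to $C^{2N}(SO(n))$, for
every $N$. The Laplacian on $S$ is
$\Delta=\sum_{i<j}(x_i\partial/\partial x_j-x_j\partial/\partial x_i)^2$, so
differentiating at the identity we get
$$
|\nu(\Delta^Nf)|\leq C_N\|f\|_{C^2},\qquad f\in C^\infty(S).
$$
Thus all the $\Delta^N\nu$ lie in one and the same Sobolev space, and $\nu$ is
smooth.

Consequently $\Lambda$ is given by integration against smooth functions on $S$.
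Reading (\ref{defOmega}) in polar coordinates, we see that the coefficients of
$\Omega$ are locally integrable functions of the form $r^{p-n}g(x/r)$ with $g$
smooth. So $\Omega$ is a smooth strongly homogeneous form, and $\F(\Omega)=\theta$
as in the previous proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alesker1} S. Alesker, {\it On P. McMullen's conjecture on translation
invariant valuations}, Adv. Math. 155 (2000), 239--263.

\bibitem{Alesker2} S. Alesker, {\it Description of translation invariant
valuations on convex sets with solution of P. McMullen's conjecture}, Geom. Funct.
Anal. 11 (2001), 244--272.

\bibitem{Alesker3} S. Alesker, {\it Theory of valuations on manifolds, I. Linear
spaces}, Israel J. Math. 156 (2006), 311--339.

\bibitem{AF} S. Alesker and D. Faifman, {\it Convex valuations invariant under the
Lorentz group}, J. Differential Geom. 98 (2014), 183--236.

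\bibitem{BCO} J. M. Ball, J. C. Currie and P. J. Olver, {\it Null Lagrangians,
weak continuity, and variational problems of arbitrary order}, J. Funct. Anal. 41
(1981), 135--174.

\bibitem{BT} E. Bedford and B. A. Taylor, {\it A new capacity for plurisubharmonic
functions}, Acta Math. 149 (1982), 1--40.

\bibitem{Berndtsson} B. Berndtsson, {\it Superforms, supercurrents and convex
geometry}, arXiv:2501.02896.

\bibitem{BF} A. Bernig and J. H. G. Fu, {\it Hermitian integral geometry}, Ann. of
Math. 173 (2011), 907--945.

\bibitem{GW} P. Goodey and W. Weil, {\it Distributions and valuations}, Proc.
London Math. Soc. 49 (1984), 504--516.

\bibitem{HK} G. C. Hofst\"atter and J. Knoerr, {\it Localization of valuations and
Alesker's irreducibility theorem}, arXiv:2510.25698.

\bibitem{Hormander} L. H\"ormander, {\it The analysis of linear partial
differential operators I}, 2nd ed., Springer, 1990.

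\bibitem{Knoerr1} J. Knoerr, {\it Smooth valuations on convex bodies and finite
linear combinations of mixed volumes}, Proc. London Math. Soc. (2025).

\bibitem{Knoerr2} J. Knoerr, {\it A Paley-Wiener-Schwartz theorem for smooth
valuations on convex functions}, arXiv:2505.22464.

\bibitem{Knoerr3} J. Knoerr, {\it Translation invariant area measures on convex
bodies}, arXiv:2605.30927.

\bibitem{Kulkarni} R. S. Kulkarni, {\it On the Bianchi identities}, Math. Ann. 199
(1972), 175--204.

\bibitem{Lagerberg} A. Lagerberg, {\it Super currents and tropical geometry},
Math. Z. 270 (2012), 1011--1050.

\bibitem{McMullen} P. McMullen, {\it Valuations and Euler-type relations on
certain classes of convex polytopes}, Proc. London Math. Soc. 35 (1977), 113--135.

\bibitem{Schneider} R. Schneider, {\it Convex bodies: the Brunn-Minkowski theory},
2nd ed., Cambridge University Press, 2014.

\bibitem{Thorpe} J. A. Thorpe, {\it Sectional curvatures and characteristic
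classes}, Ann. of Math. 80 (1964), 429--443.

\end{thebibliography}

\end{document}
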